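# Measuring the single-particle density matrix in an optical lattice in less than the light-cone time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum-gas microscopes record the occupations of lattice sites. To read out the coherence between two sites that are $M$ sites apart, existing lattice protocols let atoms from both sites meet, which takes a time at least proportional to $M$. We show that this can be avoided. Using auxiliary atoms in a Fock state, nearest-neighbor tunneling, on-site potentials, and one final image, we measure an element of the single-particle density matrix of fermions or hard-core bosons in a time $O(\sqrt M)$. The protocol has no systematic error, and the number of runs does not depend on $M$. We prove that this scaling is optimal in a chain. For hard-core bosons on $L^D$ sites, a second protocol yields all off-diagonal elements to accuracy $\epsilon$ from $O(\epsilon^{-2}\log L)$ images. It lasts $O(L^{1/3})$, $O(\log L)$, and $O(1)$ tunneling times in $D=1$, $2$, and $3$ dimensions.

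***Introduction.***—Quantum-gas microscopes image ultracold atoms in optical lattices site by site, and their optics can project programmable potentials onto the lattice [1]. With arrays of isolated double wells, currents and kinetic energies on single bonds have also become measurable [2].

Coherence over longer distances is harder to reach. It is described by the off-diagonal elements of the single-particle density matrix (SPDM),

$$\chi_{ab}=\mathrm{tr}\{\hat\rho\,\hat c_a^\dagger\hat c_b\},\tag{1}$$

where $\hat\rho$ is the state of the gas and $\hat c_\ell$ annihilates an atom on site $\ell$. Peña Ardila, Heyl, and Eckardt [3] proposed to measure $\chi_{ab}$ by coupling $a$ and $b$ through a channel of $M$ detuned sites. Their optimized channel has an effective coupling of order $\epsilon J/M$, with tunneling amplitude $J$ and systematic error $\epsilon$. A measurement therefore lasts a time of order $M/(\epsilon J)$, where $\hbar=1$.

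Transport can be made faster by other state-transfer schemes [4] or by rearranging sites [5]. The SPDM can also be reconstructed from noninteracting quenches [6] and random mode transformations [7–9]. For hard-core bosons, the All-Pairs protocol [10] gives all elements with a number of runs proportional to the volume, a scaling that its authors expected to be optimal under number conservation. When they are implemented by tunneling, all these methods need the light cones of $a$ and $b$ to meet, which takes a time of about $M/4J$. Matter-wave imaging [11] avoids tunneling by releasing the atoms from the lattice. Quenches with ancillas are a general alternative [12], but we know of no sublinear time guarantee for them in this task.

Here we go below the light-cone time. Our additional resource is a set of auxiliary sites with known occupations. They start with no coherence or entanglement, and we count the time needed to entangle them. There is no intermediate measurement or feedback. We obtain three results.

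(i) Consider fermions or hard-core bosons in any state, with $a$ and $b$ joined by a chain of $M$ auxiliary sites. For every integer $m\ge1$ there is a protocol of duration $T$ whose single-run output $X$ obeys

$$T\le\frac{3\pi m}{2J},\qquad \mathbb E X=\chi_{ab},\qquad |X|\le\frac4\pi\,e^{M/m^2}.\tag{2}$$

For $m=\lceil\sqrt M\rceil$, averaging $12/\epsilon^2$ runs gives a root-mean-square error of at most $\epsilon$. The duration does not depend on $\epsilon$.

(ii) Any protocol of duration $T$ on a chain, with arbitrary time-dependent potentials and any auxiliary Fock state, needs

$$N_{\rm run}\ge\frac19\exp\left[\frac{M}{32(1+2JT)^2}\right]\tag{3}$$

runs to distinguish $\chi_{ab}=1/2$ from $-1/2$ with probability $2/3$. The exponent in Eq. (2) is thus optimal up to a constant factor.

(iii) For hard-core bosons on $L^D$ sites, with $O(L^D)$ auxiliary sites, a single protocol gives unbiased estimates of *all* off-diagonal elements, each with variance at most 3. Its duration is

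$$JT=O(L^{1/3}),\quad O(\log L),\quad O(1)\qquad\text{for } D=1,\ 2,\ 3.\tag{4}$$

Auxiliary atoms therefore remove the volume factor of Ref. [10]. Measured in circuit depth, the first scaling is optimal, and constant depth is impossible for $D=2$.

We build on several known ideas. Shared particles can serve as a phase reference for nonlocal coherence measurements [13], and larger entangled resources improve teleportation with linear optics [14]. The mechanism behind (i) is related to the slow purification of monitored free fermions [15]. For (iii) we adapt the synchronization method of Abbe *et al.* [16], which averages over unpredictable paths [17].

We first reduce the measurement to a single figure of merit. We then construct the channel (i), prove the speed limit (ii), and turn to the full bosonic matrix (iii).

***Measurement protocol.***—We decouple $a$ and $b$ from the rest of the system and couple them to the auxiliary sites. Let $|\Phi\rangle$ be the auxiliary Fock state with $a$ and $b$ empty, and define $|a\rangle=\hat c_a^\dagger|\Phi\rangle$ and $|b\rangle=\hat c_b^\dagger|\Phi\rangle$. In the sector where $a$ and $b$ share one atom, the reduced state has matrix elements $\rho_{aa}$, $\rho_{bb}$, and $\rho_{ba}=\chi_{ab}$ in this basis.

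In each run we apply $e^{i\varphi\hat n_b}$, with $\varphi$ drawn uniformly from $\{0,\pm2\pi/3\}$. We then apply a number-conserving evolution $\hat U$ and record the occupations $\mathbf n$ of $a$, $b$, and all auxiliary sites. Write $A_{\mathbf n}=\langle\mathbf n|\hat U|a\rangle$ and $B_{\mathbf n}=\langle\mathbf n|\hat U|b\rangle$. An image with one atom more than $|\Phi\rangle$ occurs with probability

$$P(\mathbf n|\varphi)=\rho_{aa}|A_{\mathbf n}|^2+\rho_{bb}|B_{\mathbf n}|^2+2\,\mathrm{Re}\big(e^{i\varphi}\chi_{ab}A_{\mathbf n}^*B_{\mathbf n}\big).\tag{5}$$

We define the visibility $V$ and the output $X$ by

$$V=\sum_{\mathbf n}|A_{\mathbf n}B_{\mathbf n}|,\qquad X=\frac{e^{-i\varphi}}{V}\,\frac{A_{\mathbf n}B_{\mathbf n}^*}{|A_{\mathbf n}B_{\mathbf n}|}.\tag{6}$$

We set $X=0$ if $A_{\mathbf n}B_{\mathbf n}=0$, which includes all images with a different atom number. Both $e^{-i\varphi}$ and $e^{-2i\varphi}$ average to zero, so Eq. (5) gives

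$$\mathbb EX=\chi_{ab},\qquad |X|\le1/V.\tag{7}$$

If $\hat U$ is drawn at random in each run, Eq. (7) still holds when $V$ is replaced in $X$ and in the bound by its ensemble average $\overline V$.

No other data analysis can compensate for a small visibility. The states $(|a\rangle\pm|b\rangle)/\sqrt2$ have $\chi_{ab}=\pm1/2$. By Eq. (5), their image distributions have total variation distance at most $V$. This distance is subadditive over runs, even when $\hat U$ is chosen in the light of earlier images. Success with probability $2/3$ requires a distance of $1/3$, and hence

$$N_{\rm run}\ge\frac1{3V_{\max}},\tag{8}$$

where $V_{\max}$ is the largest visibility among the allowed evolutions.

As in which-way experiments [18], $V$ is large when the image does not reveal whether the extra atom started on $a$ or on $b$. Number fluctuations in the channel can conceal this although no atom travels far.

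***Realizing the quenches.***—Our channel is a chain of sites $1,\dots,M$ between $a=0$ and $b=M+1$, for example a row of the lattice next to the system. The Hamiltonian is

$$\hat H(t)=-\sum_\ell J_\ell(t)\big(\hat c_\ell^\dagger\hat c_{\ell+1}+\text{h.c.}\big)+\sum_\ell u_\ell(t)\,\hat n_\ell.\tag{9}$$

As in Ref. [3], a large potential offset is taken to cut a bond. We need only the values $J_\ell\in\{0,J\}$, and we neglect the time needed to imprint on-site phases.

A *layer* is a quench to disjoint double wells, preceded and followed by phase imprints. It realizes an arbitrary $U(2)$ mode transformation in each well within a time $\pi/2J$. Any $U(n)$ transformation of $n$ adjacent sites is a product of at most $n$ layers [19].

It suffices to treat spinless fermions. For hard-core bosons, the Jordan-Wigner transformation maps Eq. (9) to its fermionic form. It multiplies $\hat c_a^\dagger\hat c_b$ by the parity of the initial atom number in the channel, which is a known sign for our Fock state. For spinful fermions we follow Ref. [3] and switch off interactions. The channel is then loaded and imaged in one spin state, and a local spin rotation on $a$ gives access to the spin-off-diagonal elements.

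We divide the channel into $K=\lfloor M/2m\rfloor$ adjacent *links* of $2m$ sites, each filled with the pattern $1010\ldots10$. The remaining sites are empty and are placed at the two ends, at most $m$ at each. The evolution $\hat U$ has two stages.

In the first stage, one layer spreads each auxiliary atom evenly over a double well. Then $m-1$ layers of swaps collect the left sites of these wells in the left half $\mathcal L_j$ of link $j$, and the right sites in the right half $\mathcal R_j$. The link is now in the state

$$\prod_{i=1}^m\frac{\hat c^\dagger_{\mathcal L_j,i}+\hat c^\dagger_{\mathcal R_j,i}}{\sqrt2}\,|0\rangle.\tag{10}$$

During these $m$ layers the modes $a$ and $b$ are swapped through the empty sites until they touch the outer links. We set $\mathcal R_0=\{a\}$ and $\mathcal L_{K+1}=\{b\}$.

In the second stage, each *block* $\mathcal R_j\cup\mathcal L_{j+1}$, for $j=0,\dots,K$, undergoes an independent Haar-random mode transformation. This takes at most $2m$ layers. The total duration is at most $3\pi m/2J$, as stated in Eq. (2).

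The amplitudes $A_{\mathbf n}$ and $B_{\mathbf n}$ are minors of the known single-particle propagator. Processing an image therefore requires just two determinants of size $mK+1$.

***Engineering the channel.***—To choose $m$ we need the mean visibility. We will show that it is exactly

$$\overline V=\frac\pi4\,\lambda_m^K,\qquad \lambda_m=2^{-m}\sum_{k=1}^m\binom{m+1}{k}\Big\langle\sqrt{p(1-p)}\Big\rangle_k.\tag{11}$$

Here $\langle\cdot\rangle_k$ averages over $p\in[0,1]$ with the beta density proportional to $p^{k-1}(1-p)^{m-k}$.

The blocks are disjoint, so we may imagine that they are rotated and imaged from left to right. Then $|A_{\mathbf n}|^2$ and $|B_{\mathbf n}|^2$ are products of conditional probabilities $P_a$ and $P_b$, one for each block. The visibility is the sum over outcomes of the product of the factors $\sqrt{P_aP_b}$. Only outcomes that are possible for both inputs contribute.

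We claim that after such outcomes on blocks $0,\dots,j-1$, the state of $\mathcal R_j$ is, up to phases,

$$\hat c_f^\dagger|F\rangle\ \text{ for input }|a\rangle,\qquad |F\rangle\ \text{ for input }|b\rangle.\tag{12}$$

Here $|F\rangle$ is a Slater determinant and $f$ is an orbital that it leaves empty. For $j=0$ this holds with $f=a$ and $|F\rangle$ the vacuum.

Assume Eq. (12) for some $j<K$. An outcome on block $j$ projects onto a Slater determinant $|S\rangle$. The orbitals of $\mathcal R_j$ orthogonal to $f$ are in the state $|F\rangle$ for both inputs. Taking the partial overlap of $|S\rangle$ with this state leaves $\sqrt Z\,|S'\rangle$, where $Z\ge0$ and $|S'\rangle$ is a normalized Slater determinant of $k$ atoms in the $m+1$ modes $\{f\}\cup\mathcal L_{j+1}$.

If $k=0$ or $k=m+1$, one of the inputs is excluded. Otherwise we choose $k-1$ of the occupied orbitals orthogonal to $f$ and obtain

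$$|S'\rangle=\big(\sqrt p\,\hat c_f^\dagger+\sqrt{1-p}\,\hat c_g^\dagger\big)|G\rangle.\tag{13}$$

Here $|G\rangle$ is a Slater determinant on $\mathcal L_{j+1}$, and $g$ is an orbital of $\mathcal L_{j+1}$ that it leaves empty. Thus $\mathcal L_{j+1}$ is projected onto $|G\rangle$ for input $|a\rangle$ and onto $\hat c_g^\dagger|G\rangle$ for input $|b\rangle$.

The state (10) changes only by a phase when both halves undergo the same mode transformation. We can therefore write it in a basis that contains $g$ and the orbitals of $|G\rangle$. Every occupation pattern of the left half has probability $2^{-m}$, so

$$P_a=2^{-m}Zp,\qquad P_b=2^{-m}Z(1-p).\tag{14}$$

The right half is left with the complementary pattern. Its states for the two inputs differ only in the partner orbital of $g$, which is filled for $|a\rangle$ and empty for $|b\rangle$. This proves Eq. (12) for $j+1$.

We now average over the transformation of block $j$. For each outcome, the distribution of $|S\rangle$ is invariant under $U(m+1)$ acting on $\{f\}\cup\mathcal L_{j+1}$. This group leaves $Z$ unchanged and rotates $|S'\rangle$. Given $Z>0$, the occupied subspace of $|S'\rangle$ is hence uniformly distributed.

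The weight $p$ of a fixed orbital in such a subspace has the same distribution as the weight of a random unit vector of $\mathbb C^{m+1}$ on $k$ coordinates. This is the beta distribution above. Moreover, completeness of the states $|S\rangle$ implies that $Z$ sums to $\binom{m+1}{k}$ over the outcomes with given $k$. The mean of $\sum\sqrt{P_aP_b}$ is therefore $\lambda_m$, whatever $F$ and $f$ are.

In the last block the remaining modes are $f$ and $b$, and they hold one atom for both inputs. The same argument gives $P_a=Zp$ and $P_b=Z(1-p)$, with $p$ uniform and $\sum Z=2$. This block contributes $2\int_0^1\sqrt{p(1-p)}\,dp=\pi/4$. Averaging over the independent blocks from right to left proves Eq. (11).

To bound $\lambda_m$, we use $\sqrt{p(1-p)}\ge2p(1-p)$ together with

$$\langle p(1-p)\rangle_k=\frac{k(m+1-k)}{(m+1)(m+2)},\qquad \sum_k\binom{m+1}{k}k(m+1-k)=2^{m-1}m(m+1).$$

These give $\lambda_m\ge m/(m+2)\ge e^{-2/m}$. Since $K\le M/2m$,

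$$\overline V\ge\frac\pi4\,e^{-M/m^2}.\tag{15}$$

With Eq. (7), this proves (i). Each block costs a fraction $O(1/m)$ of the visibility, and there are about $M/2m$ blocks. A time proportional to $m$ thus bridges a distance of order $m^2$.

***Speed limit.***—We now allow any Hamiltonian (9) with $|J_\ell(t)|\le J$. The chain may extend beyond $a=0$ and $b=d\equiv M+1$, and $|\Phi\rangle$ may be any Fock state. We bound $V$ with exponential weights, in the spirit of Ref. [20].

For a single-particle wave function $\psi_y$, the current on a bond is at most $2J|\psi_y\psi_{y+1}|$ in magnitude. The continuity equation then gives, for real $s$,

$$\frac{d}{dt}\sum_ye^{sy}|\psi_y|^2\le4J\sinh(|s|/2)\sum_ye^{sy}|\psi_y|^2.$$

Let $\mathbb E_x$ average over the final position $y$ of a single particle that starts at $x$. It follows that

$$\mathbb E_x\,e^{s(y-x)}\le e^{4JT\sinh(|s|/2)}.\tag{16}$$

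For a real function $q(y)$, put $Q_{\mathbf n}=\sum_yq(y)n_y$. For $\kappa>0$, the Cauchy-Schwarz inequality gives

$$V^2\le\sum_{\mathbf n}|A_{\mathbf n}|^2e^{\kappa Q_{\mathbf n}}\ \sum_{\mathbf n}|B_{\mathbf n}|^2e^{-\kappa Q_{\mathbf n}}.$$

By the Cauchy-Binet formula, each sum is the Gram determinant of the evolved orbitals multiplied by $e^{\pm\kappa q/2}$. Hadamard's inequality bounds it by the product of its diagonal entries. With $\xi=q(y)-q(x)$ and $\mu_x(\kappa)=\mathbb E_xe^{\kappa\xi}$, we find

$$V^2\le e^{-\kappa[q(b)-q(a)]}\,\mu_a(\kappa)\,\mu_b(-\kappa)\prod_{x\in\Phi}\mu_x(\kappa)\mu_x(-\kappa),\tag{17}$$

where the product runs over the occupied auxiliary sites.

If there are none, the choice $q(y)=y$ gives $V\le\exp[4JT\sinh(\kappa/2)-\kappa d/2]$. For small fixed $\kappa$ this decays exponentially in $d$ whenever $4JT/d$ stays below a constant smaller than one. A protocol without auxiliary atoms must also work for a system with a single atom. It is therefore subject to the light-cone limit quoted in the introduction.

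For general $|\Phi\rangle$ we take $q(y)=\min\{\max\{y,0\},d\}$ and define $R=1+2JT$. Since $4JT\sinh(1/2R)\le(R-1)(e^{1/R}-1)\le1$, Eq. (16) gives $\mathbb E_x\cosh[(y-x)/R]\le e$.

Let $r_x$ be the distance of $x$ from the interval $[0,d]$. Then $|\xi|\le\max\{|y-x|-r_x,0\}$. We use two elementary inequalities:

$$\cosh(u-v)-1\le e^{-v}(\cosh u-1),\qquad \cosh(\tau u)-1\le\tau^2(\cosh u-1),$$

valid for $u\ge v\ge0$ and $0\le\tau\le1$. For $\kappa\le1/R$ they yield

$$\mathbb E_x\cosh\kappa\xi\le1+2\kappa^2R^2e^{-r_x/R}.$$

In Eq. (17) we bound $\mu_x(\kappa)\mu_x(-\kappa)$ by $(\mathbb E_x\cosh\kappa\xi)^2$, and each of the factors for $x=a,b$ by $2\,\mathbb E_x\cosh\kappa\xi$. The sum of $e^{-r_x/R}$ over $x\ne a,b$ is at most $M+2R$. Hence

$$V^2\le4\exp\big[-\kappa d+4\kappa^2R^2(d+2R)\big].$$

The choice $\kappa=1/(8R^2)$ gives

$$V\le3\exp\left[-\frac{M}{32R^2}\right].\tag{18}$$

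With Eq. (8), this proves (ii). For fermions on a strip of width $w$, the proof is the same, with $y$ the longitudinal coordinate and $\kappa=1/(8wR^2)$. The exponent is then divided by $w$.

***The full matrix for hard-core bosons.***—Outside a strictly one-dimensional geometry, hard-core bosons are no longer equivalent to free fermions, and the same controls become more powerful. We use Theorem 1 of Bai and Marvian [21]: any number-conserving unitary on $n$ hard-core sites can be realized exactly, up to a global phase, by $O(4^nn^{3/2})$ balanced two-site tunneling pulses and on-site phases, with the help of one additional empty site.

We place each system site in a cell with a fixed number of auxiliary sites. These can be extra legs for $D=1$, extra planes for $D=2$, and extra sites of a superlattice for $D=3$. For $D\ge2$, the array of cells extends a distance $O(L)$ beyond the system.

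Some auxiliary sites stay empty and form lanes, along which the contents of nearby sites can be brought together. Every number-conserving gate on a bounded number of nearby sites then takes $O(1)$ layers. This includes swaps, controlled swaps, and arbitrary gates on a few *qubits*, by which we mean double wells holding one atom.

We group the cells into cubic blocks of side $\lceil m^{1/D}\rceil$. By parallel swaps along a snake, the contents of one or two adjacent blocks can be permuted in $O(m)$ layers. The protocol has three steps, each of $O(m)$ layers.

First, every pair of adjacent blocks $v,v'$ prepares a link from $m$ qubits. A cascade of rotations, each controlled by the preceding qubit, creates a superposition in which exactly the first $h$ atoms sit on the left of their wells. The contents of the left sites are moved to $v$ and those of the right sites to $v'$. Each half is now a register with $m+1$ levels, labeled by its atom number. We use the sine state known from phase estimation [22],

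$$\sum_{h=0}^m\psi_h|h\rangle_v|m-h\rangle_{v'},\qquad \psi_h=\sqrt{\frac2{m+2}}\,\sin\frac{\pi(h+1)}{m+2}.\tag{19}$$

It satisfies

$$\nu\equiv\sum_{h=0}^{m-1}\psi_h\psi_{h+1}=\cos\frac\pi{m+2},\qquad \nu^{-2}\le e^{\pi^2/m^2},\tag{20}$$

where the inequality follows from $\tan[\pi/(m+2)]\le\pi/m$.

Second, each block transfers the state of its system sites and link halves to fresh qubits. Let $x_1,\dots,x_n$, with $n=O(m)$, be the occupations of these sites. A controlled swap copies $x_i$ to qubit $i$. For $i=2,\dots,n$, qubit $i$ then travels from position $i$ to position 1. If $x_i=1$, it swaps each pair of sites that it passes and so carries the atom to the front. The passes can overlap, with qubit $i$ crossing bond $(j,j+1)$ at step $2i-j$, so that $O(n)$ layers suffice. The result is

$$|x_1\ldots x_n\rangle|0\ldots0\rangle_{\rm qubits}\ \longmapsto\ |\underbrace{1\ldots1}_{N_v}0\ldots0\rangle\,|x_1\ldots x_n\rangle_{\rm qubits}.\tag{21}$$

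The original sites retain only the total $N_v=\sum_ix_i$. Discarding them leaves the qubits in the original joint state, rotated by $\prod_ve^{i\theta_v\hat N_v}$ with independent, uniformly random angles $\theta_v$.

Third, we measure the phase of each copied register, which number conservation no longer forbids. A system site has $r=2$ levels and a link half has $r=m+1$. We use the basis $r^{-1/2}\sum_{h=0}^{r-1}e^{ih\phi}|h\rangle$ with $\phi\in\phi_0+2\pi\mathbb Z/r$, drawing $\phi_0$ uniformly and independently for each register.

For a link half, $h$ is encoded in the position of a domain wall. A ladder of controlled-NOT gates converts it to the position of a single excitation among $m+1$ qubits. The basis change then takes $O(m)$ layers [19], after which the lattice is imaged. The mean of $e^{i\phi}$ is represented by the operator

$$\int\frac{d\phi}{2\pi}\,e^{i\phi}\sum_{h,h'}e^{i(h-h')\phi}|h\rangle\langle h'|=\sum_h|h\rangle\langle h+1|,\tag{22}$$

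which for a system site is $\hat c_\ell$.

For a link $e$ traversed from $v$ to $v'$, let $\zeta_e=e^{i(\phi_{e,v}-\phi_{e,v'})}$ be formed from the outcomes on its two halves. For $a\ne b$ and any self-avoiding path $\gamma$ of links from the block of $a$ to the block of $b$, define

$$X_\gamma=e^{i(\phi_b-\phi_a)}\prod_{e\in\gamma}\frac{\zeta_e}{\nu}.\tag{23}$$

The angle $\theta_v$ shifts all outcomes in block $v$ equally and cancels in every $X_\gamma$. We may thus compute their joint statistics with $\theta_v=0$, where the system and all links are independent.

Equations (20) and (22) give $\mathbb E\zeta_e=\nu$ and $\mathbb EX_\gamma=\chi_{ab}$. In $\mathbb EX_\gamma X_{\gamma'}^*$, a link on only one of the paths contributes a factor 1, and a shared link contributes at most $\nu^{-2}$ in magnitude. Following Ref. [16], we let $X$ be the average of $X_\gamma$ over a distribution of paths. Then

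$$\mathbb EX=\chi_{ab},\qquad \mathbb E|X|^2\le\Big\langle e^{\pi^2|\gamma\cap\gamma'|/m^2}\Big\rangle_{\gamma,\gamma'},\tag{24}$$

where $|\gamma\cap\gamma'|$ counts the links shared by two independent paths. The paths enter only the data analysis, so the same images serve all pairs $a,b$.

***Choosing the paths.***—For $D=1$ there is one path, with at most $L/m$ links. Taking $m=\lceil(\pi^2L)^{1/3}\rceil$ gives $\mathbb E|X|^2\le e<3$.

For $D=2,3$ we use a variant of the construction of Häggström and Mossel [17]. Call the axis along which the two blocks are farthest apart longitudinal, and let $l\le L$ be their separation along it, in blocks. The case $l=0$ needs no links. Otherwise choose weights $\alpha_k>0$ for $0\le k\le\log_2l$, with $\sum_k\alpha_k\le1$.

To each dyadic interval $I=\{i2^k+1,\dots,(i+1)2^k\}$ assign an independent transverse vector $\eta_I$. Its $D-1$ components are independent and uniform on the multiples of $1/l$ in $[0,\alpha_k]$. Define

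$$Y_0=0,\qquad Y_j=Y_{j-1}+\sum_{I\ni j}\eta_I.\tag{25}$$

At longitudinal position $i=0,\dots,l$, displace the straight line between the blocks by $Y_{\min(i,l-i)}$ and round down. This gives transverse coordinates $y_i$ whose components change by at most 2 per step. Segment $i$ of the path is one longitudinal link from $(i,y_i)$, followed by a shortest transverse route to $(i+1,y_{i+1})$, taken axis by axis. It has at most five links.

Two paths can share a link only within segments of the same index $i$, and only if $\|y_i-y_i'\|_\infty\le4$. This requires $\|Y_j-Y_j'\|_\infty<5$ for $j=\min(i,l-i)$, which we call a contact at $j$. If $C$ counts the contacts with $0\le j\le l/2$, then $|\gamma\cap\gamma'|\le10C$.

Fix $Y'$ and all $\eta_I$ that enter $Y_1,\dots,Y_j$. For $2^{k+1}-1\le r\le2^{k+2}-2$, the steps $j+1,\dots,j+r$ contain a dyadic interval $I$ of length $2^k$. Its variable is still free and enters $Y_{j+r}$ as $2^k\eta_I$.

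Once all other variables are fixed, a contact at $j+r$ confines each component of $\eta_I$ to an interval of length $10/2^k$. This interval contains at most $11l/2^k$ of at least $\alpha_kl$ equally likely values. The conditional probability of the contact is therefore at most $[11/(2^k\alpha_k)]^{D-1}$. Summing these bounds over $r$ gives at most

$$\Lambda=\sum_k2^{k+1}\left(\frac{11}{2^k\alpha_k}\right)^{D-1}.\tag{26}$$

For $D=2$, the choice $\alpha_k=1/(1+\log_2l)$ gives $\Lambda\le22(1+\log_2L)^2$. For $D=3$, the choice $\alpha_k=2^{-k/3}/5$ makes the sum geometric and $\Lambda=O(1)$.

By successive conditioning, the expected number of $s$-tuples of contacts at positions $0<j_1<\dots<j_s$ is at most $\Lambda^s$. Put $1+\delta=e^{10\pi^2/m^2}$. Expanding $(1+\delta)^C$ and including the contact at $j=0$, we obtain from Eq. (24)

$$\mathbb E|X|^2\le(1+\delta)\sum_{s\ge0}(\delta\Lambda)^s\le3\qquad\text{if }\ \delta\Lambda\le\tfrac12.\tag{27}$$

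This condition holds for all pairs with $m=O(\log L)$ in two dimensions and $m=O(1)$ in three, which proves (iii). Taking medians of means and a union bound over pairs, $O(\epsilon^{-2}\log(L/p_{\rm f}))$ images determine all off-diagonal elements within $\epsilon$, with failure probability at most $p_{\rm f}$. The diagonal follows from ordinary imaging.

The path average can be computed in polynomial time. The product in Eq. (23) splits into factors that depend only on consecutive values $Y_{j-1},Y_j$. For each dyadic interval one tabulates the partial average as a function of the initial and final $Y$ and of the slope inherited from longer intervals. These take polynomially many values, and each table follows from those of the two half intervals.

***Speed limits with interactions.***—Finally, consider any circuit $\hat U$ of $t$ layers of number-conserving nearest-neighbor gates, on a strip ($D=1$) or slab ($D=2$) of fixed thickness. Let $a$ and $b$ be $d\ge9t$ sites apart along one axis, with all other sites in a Fock state. We use the independence of nested charge measurements, an idea that also appears in Ref. [23].

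Choose $\Theta(d/t)$ nested half strips or squares $\Omega_j$ that contain $a$ but not $b$. Their boundaries are spaced by $3t$ and lie farther than $t$ from both sites. Let $\hat N_j$ count the atoms in $\Omega_j$.

The operator $\hat U^\dagger e^{is\hat N_j}\hat Ue^{-is\hat N_j}$ conserves the atom number and acts only within distance $t$ of the boundary $\partial\Omega_j$. These neighborhoods are disjoint, so the joint characteristic function of the final numbers $N_j$ factorizes. The $N_j$ are thus independent, and their distributions $p_j$ for the inputs $|a\rangle$ and $|b\rangle$ differ by a shift of one. Discarding all other information in the image can only increase the overlap (6), so that

$$V\le\prod_jV_j,\qquad V_j=\sum_h\sqrt{p_j(h)p_j(h-1)}.$$

Let $p_j$ have mean $\bar h$ and variance $\sigma_j^2$. We apply the Cauchy-Schwarz inequality to $1=\sum_h(h-\bar h-\frac12)[p_j(h-1)-p_j(h)]$, factoring the bracket as a difference of squares. This gives $1-V_j\ge1/(8\sigma_j^2+2)$.

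The operator $\hat U^\dagger\hat N_j\hat U-\hat N_j$ is a sum of $O(t|\partial\Omega_j|)$ terms, one for each gate across the boundary. Each has norm at most 1 and range $t$, so in a Fock state it is correlated with $O(t^D)$ others. Hence $\sigma_j^2=O(t^2)$ for $D=1$ and $\sigma_j^2=O(jt^4)$ for $D=2$. For a constant $c>0$ that depends only on the thickness, we conclude

$$V\le e^{-cd/t^3}\quad(D=1),\qquad V\le(d/t)^{-c/t^4}\quad(D=2).\tag{28}$$

By Eq. (8), an unbiased estimate with bounded variance at distance $L$ requires $\Omega(L^{1/3})$ layers in one dimension and $\Omega((\log L)^{1/4})$ layers in two.

***Conclusions.***—Auxiliary atoms in a Fock state reduce the time for measuring an SPDM element from the $M/(\epsilon J)$ of Ref. [3], and from the light-cone limit $M/4J$, to $O(\sqrt M/J)$. The estimate is unbiased, and the scaling is optimal in a chain. For hard-core bosons the whole matrix follows from logarithmically many images, and in three dimensions the measurement time does not grow with system size.

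These gains have a cost. The first protocol uses $O(\sqrt M)$ quenches instead of two and needs an image of the entire channel. With the constants of Eq. (2), its duration is below $M/4J$ for $M\ge400$, and the constants in (iii) are large and have not been optimized. We have also assumed perfect preparation, gates, and detection. The effect of imperfections remains open, as does the gap between $(\log L)^{1/4}$ and $\log L$ in two dimensions.
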